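\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Perfectness of the analytic Herr complex]{A short proof of perfectness and
base change for the analytic Lubin-Tate Herr complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Steingart's theorem that the analytic Herr complex of a
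family of $L$-analytic $(\varphi_L,\Gamma_L)$-modules is perfect and commutes with
base change. The distribution defining the complex is replaced, at the critical
step, by a multiple lying in the group ring. This removes the need for the structure
theory of the kernel of $\Psi$. The proof allows any commutative Banach algebra of
coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite extension $L$ of $\QQ_p$ and a Lubin-Tate group over $o_L$, with
Frobenius series $\varphi_L$ and Galois group $\Gamma_L\cong o_L^\times$. Let
$K\subset\CC_p$ be a complete extension of $L$ containing a period of this group,
and let $U\cong o_L$ be an open subgroup of $\Gamma_L$. Schneider and Teitelbaum
\cite{ST01} identify the algebra $D(U,K)$ of locally $L$-analytic distributions with
the ring of functions on the open unit disc. Write $Z\in D(U,K)$ for the coordinate.
To an $L$-analytic $(\varphi_L,\Gamma_L)$-module $M$ over a relative Robba ring
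$\cR_A$ one attaches the analytic Herr complex
\[
C_{\varphi_L,Z}(M)=\bigl[M\xrightarrow{(\varphi_L-1,\,Z)}M\oplus M
\xrightarrow{Z\oplus(1-\varphi_L)}M\bigr]
\]
in degrees $0,1,2$. Steingart \cite[Theorem 2]{Ste24} proved that for affinoid $A$
this complex is perfect and commutes with base change. The cyclotomic case is due to
Kedlaya, Pottharst and Xiao \cite{KPX}; Mikami \cite{Mik25} has extended that case
to more general coefficients by means of a six-functor formalism.

The hard step in \cite{Ste24} is to invert $Z$ on the kernel of the left inverse
$\Psi$ of $\varphi_L$, or equivalently on the cokernel of $\varphi_L$. In the
cyclotomic case $Z=\gamma-1$, and a geometric series going back to Cherbonnier and
Colmez \cite{CC98} does this. For $L\neq\QQ_p$ there is no such formula for $Z$.
Over a field, Colmez showed that the analytic cohomology of $M^{\Psi=0}$ vanishes
(\cite[Theorem 5.5]{Col16}, cf.\ \cite[Theorem 2.2.2]{BF17}), and Schneider and
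Venjakob \cite{SV23} showed that $M^{\Psi=0}$ is free over a Robba ring of
$\Gamma_L$. Steingart extends the latter result to families
\cite[Theorem 1]{Ste24}, by lifting $Z$ to $\QQ_p$-analytic distributions and
estimating their expansions, and deduces from it that $Z$ is invertible.

We neither use nor reprove that structure theorem. Our observation is that $Z$ is
bijective as soon as one of its multiples is, and that every element of the
augmentation ideal of the group ring $K[U]$ is such a multiple. Since Dirac
distributions span a dense subspace, there is an element of this ideal to which the
cyclotomic argument applies. No estimate on $Z$ is needed, and half a page gives the
following.

\begin{introtheorem}[Theorem \ref{thm:coker}]\label{intro:coker}
Let $M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module with a model over
$[r_0,1)$, and let $I\subset[r_0,1)$ be a closed interval. For all large $n$, the
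operator $Z$ is bijective on $M^{I^{1/q^n}}/\varphi_L(M^{I^{1/q^{n-1}}})$.
\end{introtheorem}

From this we deduce the main result. For affinoid $A$ and $B$ it is Steingart's
theorem.

\begin{introtheorem}[Theorem \ref{thm:perfect}]\label{intro:main}
Let $A\to B$ be a continuous homomorphism of commutative $K$-Banach algebras and let
$M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_A$.
\begin{enumerate}[(1)]
\item $C_{\varphi_L,Z}(M)$ lies in $\mathbf{D}^{[0,2]}_{\mathrm{perf}}(A)$: it is
quasi-isomorphic to a complex of finite projective $A$-modules in degrees $0,1,2$.
\item The natural map
$C_{\varphi_L,Z}(M)\otimes^{\mathbb L}_AB\to C_{\varphi_L,Z}(M\hot_AB)$ is a
quasi-isomorphism.
\end{enumerate}
If $A$ is Noetherian, for instance affinoid, the cohomology of $C_{\varphi_L,Z}(M)$
is therefore finitely generated.
\end{introtheorem}

The plan of the deduction is the one used in \cite{KL16,KP18,Bel21,Ste24}: compute
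the cohomology on a closed annulus, and use that restriction to a smaller annulus is
compact. We shorten two of its steps. The outer radius is changed by splitting
Laurent series, in place of gluing $\varphi_L$-modules and comparing extension
groups. The compactness argument is arranged to produce a continuous homotopy
equivalence with a perfect complex, so that (1) and (2) follow together. Coadmissible
modules, the flatness of $\cR_A$ over $A$, and the base change argument of
\cite{KPX} are then not needed.

What we quote is the Fourier theory needed to define $Z$ and its action, the
standard basis of the Robba ring over its image under Frobenius, the open mapping
theorem, and the topological Mittag-Leffler lemma. Everything else is proved below.

\section{Preliminaries}

\subsection{Robba rings}

Let $\pi$ be the uniformiser defining the Lubin-Tate group $LT$, let $q=\#o_L/\pi$,
and let $[a](T)\in o_L[[T]]$ be multiplication by $a\in o_L$. We write
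$\varphi=\varphi_L$, so that $\varphi(T)=[\pi](T)$. For $u\in o_L^\times$ let
$\sigma_u\in\Gamma_L$ be the corresponding element, and for $n\geq1$ put
$\Gamma_n=\{\sigma_u: u\in1+\pi^no_L\}$. Throughout, $A$ is a commutative $K$-Banach
algebra and radii lie in $p^{\QQ}$.

For $I=[r,s]\subset(0,1)$, the Banach algebra $\cR_A^I=A\hot_K\cR_K^I$ consists of
the series $\sum_{k\in\ZZ}a_kT^k$ over $A$ with $\abs{a_k}\max(r^k,s^k)\to0$ as
$\abs{k}\to\infty$. Its norm $\abs{\cdot}_I$ is the maximum of these numbers. Put
\[
\cR_A^{[r,1)}=\bigcap_{r\leq s<1}\cR_A^{[r,s]},\qquad
\cR_A=\bigcup_{r<1}\cR_A^{[r,1)}.
\]
The group $\Gamma_L$ acts $A$-linearly by $\sigma_u(T)=[u](T)$. It acts by
isometries on $\cR_A^I$, because $[u](T)/T$ is a unit of $o_L[[T]]$. If
$r>r_L:=\abs{\pi}^{q/(q-1)}$, substitution of $\varphi(T)$ gives a continuous
$A$-algebra map $\varphi\colon\cR_A^I\to\cR_A^{I^{1/q}}$.

\subsection{Fourier theory}

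Let $\Omega_L\in K$ be the period. By \cite[Theorem 2.3 and Corollary 3.7]{ST01}
there is an isomorphism of Fr\'echet algebras from $D(o_L,K)$ to the ring
$\cR_K^{[0,1)}$ of power series converging on the open unit disc, given on Dirac
distributions by
\[
\delta_a\longmapsto\eta(a,T)=\exp(a\Omega_L\log_{LT}(T))\in1+To_K[[T]].
\]
The Dirac distributions span a dense subspace (\cite[Lemma 3.1]{ST02} over $L$, and
$D(o_L,K)=K\hot_LD(o_L,L)$). The formula for $\eta$ gives
\begin{equation}\label{eq:eta}
\begin{gathered}
\eta(a+b,T)=\eta(a,T)\eta(b,T),\\
\sigma_u(\eta(a,T))=\eta(ua,T),\qquad \varphi(\eta(a,T))=\eta(\pi a,T).
\end{gathered}
\end{equation}
Fix an open subgroup $U\subset\Gamma_L$ and an isomorphism $U\cong o_L$ of
$L$-analytic groups. Let $Z$ correspond to $T$ under $D(U,K)\cong\cR_K^{[0,1)}$.

\begin{lem}\label{lem:dirac}\leavevmode
\begin{enumerate}[(i)]
\item Every finite sum $\sum c_i\gamma_i\in K[U]$ with $\sum c_i=0$ is a multiple of
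$Z$ in the commutative ring $D(U,K)$.
\item For every closed interval $I\subset(0,1)$ there is a finite sum
$f=\sum c_i\eta(b_i,T)$, with $b_i\in o_L$, $c_i\in K$ and $\sum c_i=0$, which is a
unit of $\cR_K^I$.
\end{enumerate}
\end{lem}

\begin{proof}
The constant term of $\sum c_i\eta(b_i,T)$ is $\sum c_i$, which proves (i). For (ii),
use density to choose finite linear combinations $f_j$ of the $\eta(b,T)$ converging
to $T$ in $\cR_K^{[0,1)}$. As $\eta(0,T)=1$, each $f_j-f_j(0)$ is such a combination
with coefficient sum zero. These still converge to $T$, which lies in the open set
of units of the Banach algebra $\cR_K^I$.
\end{proof}

\subsection{$(\varphi_L,\Gamma_L)$-modules}

\begin{defn}
A \textbf{model} over $[r_0,1)$, where $r_L<r_0<1$, is a finite projective
$\cR_A^{[r_0,1)}$-module $M^{[r_0,1)}$ with two commuting structures. To state them,
write $M^I$ for its base change to $\cR_A^I$.
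\begin{enumerate}[(i)]
\item A $\varphi$-semilinear map $\varphi\colon M^{[r_0,1)}\to M^{[r_0^{1/q},1)}$
whose linearisation is bijective.
\item A semilinear action of $\Gamma_L$ whose orbit maps in the Banach module $M^I$
are continuous for every closed $I\subset[r_0,1)$.
\end{enumerate}
A \textbf{$(\varphi_L,\Gamma_L)$-module} $M$ over $\cR_A$ is the base change of a
model to $\cR_A$.
\end{defn}

We fix $M$ and a model. The model is a direct summand of a finite free module, so
the following facts pass from the rings to $M$: restriction maps are injective with
dense image, $M^{[r,1)}=\bigcap_sM^{[r,s]}$, and $M=\bigcup_rM^{[r,1)}$. For closed
$I$ we give $M^I$ the quotient norm defined by a finite set of generators $m_j$.

Let $I\subset[r_0,1)$ be closed and let $S$ be any set of representatives of
$o_L/\pi^n$. By \cite[Proposition 1.4]{Col16}, the $\eta(u,T)$ with $u\in S$ form a
basis of $\cR_K^{I^{1/q^n}}$ as an $\cR_K^I$-module via $\varphi^n$.\footnote{The
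reason is that $\varphi^n$ is a finite \'etale covering of annuli whose fibres are
cosets of $LT[\pi^n]$. On each fibre the $\eta(u,T)$ are non-zero multiples of the
$q^n$ characters of $LT[\pi^n]$.} Applying $A\hot_K-$ and using (i), we obtain a
bijection
\begin{equation}\label{eq:decomp}
\bigoplus_{u\in S}M^I\xrightarrow{\ \sim\ }M^{I^{1/q^n}},\qquad
(x_u)_u\longmapsto\sum_{u\in S}\eta(u,T)\varphi^n(x_u).
\end{equation}

\subsection{An estimate, and $L$-analyticity}

The next lemma is well known (cf.\ \cite{KPX,Ste24}).

\begin{lem}\label{lem:small}
For closed $I\subset[r_0,1)$, the operator norms satisfy
$\sup_{\gamma\in\Gamma_n}\norm{\gamma-1}_{M^I}\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $I=[r,s]$. Since $\varphi(T)\in T^q+\pi To_L[[T]]$, induction gives
$\abs{\varphi^n(T)}_I\leq\max(\abs{\pi},s^{q-1})^n$. Thus
$\varepsilon_n:=\abs{\varphi^n(T)}_I/r$ tends to $0$. Take $n$ with
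$\varepsilon_n<1$ and $\gamma\in\Gamma_n$. Then $\gamma(T)\equiv T$ modulo
$\varphi^n(T)o_L[[T]]$, so $w=\gamma(T)/T$ satisfies
$\abs{w-1}_I\leq\varepsilon_n$, and hence $\abs{w^k-1}_I\leq\varepsilon_n$ for all
$k\in\ZZ$. As $(\gamma-1)T^k=(w^k-1)T^k$, we get
$\norm{\gamma-1}\leq\varepsilon_n$ on $\cR_A^I$. For $M^I$, use
\[
(\gamma-1)\sum_jg_jm_j=\sum_j(\gamma(g_j)-g_j)m_j+\sum_j\gamma(g_j)(\gamma m_j-m_j)
\]
and the continuity of the orbit maps of the $m_j$.
\end{proof}

For $x\in L$ near $0$, the series $\nabla_x=\log\sigma_{\exp(x)}$ therefore defines a
bounded operator on $M^I$, with $\exp(\nabla_x)=\sigma_{\exp(x)}$. One calls $M$
\textbf{$L$-analytic} if the resulting action of $\operatorname{Lie}(\Gamma_L)=L$ is
$L$-linear. This can be tested on the model, which is dense in each $M^I$ and embeds
in $M$. It is thus equivalent to the pro-$L$-analyticity of the orbit maps in $M$,
and to the local $L$-analyticity of the orbit maps in each $M^I$. We assume it from
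now on.

Integrating orbit maps extends the action of $K[U]$ on the Banach space $M^I$ to a
separately continuous action of $D(U,K)$ (\cite[Proposition 3.2]{ST02}; for general
$K$ see the proof of \cite[Proposition 4.3.10]{SV23}). By density of $K[U]$, this
action commutes with all continuous $K$-linear $U$-equivariant maps. In particular
$Z$ is $A$-linear and commutes with $\varphi$ and with restriction, so it acts on
$M^{[r,1)}$ and on $M$.

For a continuous homomorphism $A\to B$, the module
$M\hot_AB=\cR_B\otimes_{\cR_A}M$ is again $L$-analytic. For closed $I$ we have
$(M\hot_AB)^I=M^I\hot_AB$, on which $\varphi$, $\Gamma_L$ and, by density, $Z$ act
through the first factor.

\section{Action on the cokernel of $\varphi_L$}

\subsection{Replacing $Z$ by an element of the group ring}

\begin{thm}\label{thm:coker}
Let $I\subset[r_0,1)$ be a closed interval and put $I_n=I^{1/q^n}$. For $n\geq1$ the
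map $\varphi\colon M^{I_{n-1}}\to M^{I_n}$ is injective. For all large $n$, the
operator $Z$ is bijective on its cokernel $N_n$.
\end{thm}

\begin{proof}
Choose representatives $S'$ of $o_L/\pi^{n-1}$ and $S^\times$ of
$(o_L/\pi^n)^\times$, and apply \eqref{eq:decomp} to $S'$ and to
$\pi S'\cup S^\times$. By \eqref{eq:eta}, $\varphi$ maps $M^{I_{n-1}}$ isomorphically
onto the sum of the terms indexed by $\pi S'$. Hence it is injective, and
\begin{equation}\label{eq:N}
N_n\cong\bigoplus_{u\in S^\times}\eta(u,T)\varphi^n(M^I).
\end{equation}

Take $f=\sum c_i\eta(b_i,T)$ as in Lemma \ref{lem:dirac}(ii). It does not depend on
$n$. By Lemma \ref{lem:small}, all large $n$ satisfy $\Gamma_n\subset U$ and
\begin{equation}\label{eq:large}
\abs{f^{-1}}_I\cdot\max_i\abs{c_i}\cdot
\sup_{\gamma\in\Gamma_n}\norm{\gamma-1}_{M^I}<1.
\end{equation}
For such $n$ put $\gamma_i=\sigma_{1+\pi^nb_i}$ and
$\lambda=\sum c_i\gamma_i\in K[U]$. By \eqref{eq:eta} we have
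$\gamma_i(\eta(u,T))=\eta(u,T)\varphi^n(\eta(ub_i,T))$. So for $u\in S^\times$ and
$m\in M^I$,
\[
\lambda\bigl(\eta(u,T)\varphi^n(m)\bigr)=\eta(u,T)\varphi^n(F_um),
\]
where
\[
F_u=\sum_ic_i\eta(ub_i,T)\gamma_i=\sigma_u(f)+\sum_ic_i\eta(ub_i,T)(\gamma_i-1).
\]
Now $\abs{\sigma_u(f)^{-1}}_I=\abs{f^{-1}}_I$ and $\abs{\eta(ub_i,T)}_I\leq1$. Thus
\eqref{eq:large} gives $\norm{\sigma_u(f)^{-1}F_u-1}_{M^I}<1$, and $F_u$ is bijective
on $M^I$. By \eqref{eq:N}, $\lambda$ is bijective on $N_n$.

Finally, $N_n$ is a $D(U,K)$-module, and $\lambda=Z\mu=\mu Z$ for some
$\mu\in D(U,K)$ by Lemma \ref{lem:dirac}(i). Hence $Z$ is both surjective and
injective on $N_n$.
\end{proof}

\section{The analytic Herr complex}

\subsection{Passing to a closed annulus}

Put $r_a=r_0^{1/q^a}$. For integers $0\leq a\leq b$ write
$M_{a,b}=M^{[r_a,r_b]}$, and write $M_{a,\infty}=M^{[r_a,1)}$. We regard restrictions
as inclusions. Since $\varphi(M_{a,b})\subset M_{a+1,b+1}$, for $a<b\leq\infty$ there
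is a complex
\[
C_{a,b}=\bigl[M_{a,b}\xrightarrow{(\varphi-1,\,Z)}M_{a+1,b}\oplus M_{a,b}
\xrightarrow{Z\oplus(1-\varphi)}M_{a+1,b}\bigr].
\]
It is the total complex of a commutative square with two sides $\varphi-1$ and two
sides $Z$. We shall use twice that the total complex of a square is acyclic if two
parallel sides are bijective.

\begin{lem}\label{lem:outer}
For $a<b<\infty$, the inclusion $C_{a,\infty}\to C_{a,b}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Inside $M_{a+1,b}$ we have
\[
M_{a,b}+M_{a+1,b+1}=M_{a+1,b},\qquad M_{a,b}\cap M_{a+1,b+1}=M_{a,b+1}.
\]
For the rings, this is seen by separating the non-negative and the negative powers of
$T$. It then holds for direct summands of finite free modules. The inclusion therefore
induces a bijection
\[
M_{a,b}/M_{a,b+1}\longrightarrow M_{a+1,b}/M_{a+1,b+1},
\]
while $\varphi$ induces zero. So $\varphi-1$ is bijective on these quotients, and
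$C_{a,b}/C_{a,b+1}$ is acyclic.

Thus the transition maps of the inverse system $(C_{a,c})_{c\geq b}$ are
quasi-isomorphisms. In each degree they are maps of Banach spaces with dense image,
so $\varprojlim^1$ vanishes by the Mittag-Leffler lemma
\cite[Chapter 0, 13.2.4]{EGA}. In other words,
\[
0\to C_{a,\infty}\to\prod_{c\geq b}C_{a,c}
\xrightarrow{(x_c)\mapsto(x_c-x_{c+1})}\prod_{c\geq b}C_{a,c}\to0
\]
is exact. On $H^i$ the labelled map is surjective with kernel $H^i(C_{a,b})$, and the
long exact sequence gives the claim.
\end{proof}

The homotopy in the next proof is taken from \cite{Bel21,Ste24}.

\begin{lem}\label{lem:inner}
For all large $a$, the inclusions $C_{a,\infty}\to C_{\varphi_L,Z}(M)$ and
$C_{a,a+3}\to C_{a+1,a+2}$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Applying $\varphi$ in each degree defines a map of complexes
$C_{a,b}\to C_{a+1,b+1}$. Take $b=a+1$ and use Theorem \ref{thm:coker} for
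$I=[r_0,r_1]$ and $I=[r_0,r_0]$. It shows that the map is injective and that, for
large $a$, the operator $Z$ is bijective on the terms of its cokernel. So the cokernel
is acyclic. By Lemma \ref{lem:outer}, the map
$\varphi\colon C_{a,\infty}\to C_{a+1,\infty}$ is then a quasi-isomorphism as well.

This map is homotopic to the inclusion. Indeed, define
$h\colon C^i_{a,\infty}\to C^{i-1}_{a+1,\infty}$ by $h(x,y)=x$ for $i=1$ and
$h(z)=(0,-z)$ for $i=2$; then $dh+hd=\varphi-1$. Hence the inclusion
$C_{a,\infty}\to C_{a+1,\infty}$ is a quasi-isomorphism for all large $a$. The first
claim follows because $C_{\varphi_L,Z}(M)=\bigcup_aC_{a,\infty}$, and the second
follows from Lemma \ref{lem:outer}.
\end{proof}

\subsection{Complexes of Banach modules}

In this subsection all maps, including homotopies, are continuous and $A$-linear. The
material is a variant of the Cartan-Serre argument (cf.\ \cite{Kie67,Hou73} and
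\cite[Section 1]{KL16}), and we claim no originality for it. Property (Pr) is the
countable case of a notion from \cite{Buz07}.

\begin{defn}
A map of Banach $A$-modules is \textbf{compact} if it is a limit, in operator norm, of
maps which factor through finite free modules. A Banach $A$-module has
\textbf{property (Pr)} if it is a topological direct summand of the module $c_0(A)$ of
null sequences.
\end{defn}

Compact maps are stable under sums and under composition with arbitrary maps. Property
(Pr) is stable under finite direct sums and direct summands.

\begin{lem}\label{lem:annuli}
Let $I=[r,s]$ and $J=[r',s']$ with $r_0\leq r<r'\leq s'<s<1$. Then the restriction
$M^I\to M^J$ is compact. Moreover, $M^I$ has property (Pr) for every closed
$I\subset[r_0,1)$.
\end{lem}

\begin{proof}
As the model is a direct summand of a finite free module, it suffices to treat the
rings. The restriction $\cR_A^I\to\cR_A^J$ differs from the truncation
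$\sum a_kT^k\mapsto\sum_{\abs{k}<N}a_kT^k$ by a map of norm at most
$\max(r/r',s'/s)^N$, so it is compact. Choosing $t_k\in K$ with
$\abs{\pi}\leq\abs{t_kT^k}_I\leq1$, we get an isomorphism $c_0(A)\cong\cR_A^I$ from
$(a_k)_{k\in\ZZ}\mapsto\sum a_kt_kT^k$.
\end{proof}

\begin{lem}\label{lem:split}
A quasi-isomorphism between bounded complexes of modules with property (Pr) is a
homotopy equivalence.
\end{lem}

\begin{proof}
Any surjection $V\to Q$ of Banach modules splits if $Q$ is a direct summand of
$c_0(A)$. Indeed, by the open mapping theorem the images in $Q$ of the standard basis
vectors have bounded lifts to $V$. These define a map $c_0(A)\to V$ whose restriction
to $Q$ is a section.

The cone of the given map is bounded and acyclic, and its terms have property (Pr).
Its last differential therefore splits, and the kernel again has property (Pr). By
induction on the length, the cone is contractible.
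\end{proof}

\begin{lem}\label{lem:fredholm}
Let $X$ be a complex of Banach $A$-modules in degrees $[0,n]$. Suppose there is a map
$h$ of degree $-1$ such that $1-dh-hd$ is compact in each degree. Then $X$ is homotopy
equivalent to a complex of finite projective $A$-modules in degrees $[0,n]$.
\end{lem}

\begin{proof}
On $X^n$ the map $1-dh$ is compact. Write it as $\alpha\beta+\epsilon$ with
$\beta\colon X^n\to A^m$, $\alpha\colon A^m\to X^n$ and $\norm{\epsilon}<1$. With
$e=(1-\epsilon)^{-1}$ we obtain
\begin{equation}\label{eq:section}
dhe+\alpha\beta e=1\quad\text{on }X^n.
\end{equation}
If $n=0$, then $h=0$, and \eqref{eq:section} makes $X^0$ a direct summand of $A^m$.

Let $n>0$ and argue by induction. The cone of $\alpha\colon A^m[-n]\to X$ is
\[
W=\bigl[\cdots\to X^{n-2}\to X^{n-1}\oplus A^m\xrightarrow{d\oplus\alpha}X^n\bigr].
\]
It satisfies the hypothesis of the lemma, with $h$ extended by zero, because all new
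terms in $1-dh-hd$ factor through $A^m$. By \eqref{eq:section} its last differential
has a section. So $W$ is the direct sum of the contractible complex
$[X^n\xrightarrow{1}X^n]$ and a complex in degrees $[0,n-1]$, and the hypothesis passes
to the latter summand. By induction $W$ is homotopy equivalent to a complex $Q$ of
finite projective modules in degrees $[0,n-1]$. The distinguished triangle
$X\to W\to A^m[1-n]$ in the homotopy category now shows that $X$ is homotopy
equivalent to
\[
\operatorname{Cone}\bigl(Q\to A^m[1-n]\bigr)[-1]
=\bigl[Q^0\to\cdots\to Q^{n-1}\to A^m\bigr].\qedhere
\]
\end{proof}

\subsection{Perfectness and base change}

\begin{thm}\label{thm:perfect}
Let $A\to B$ be a continuous homomorphism of commutative $K$-Banach algebras and let
$M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_A$.
\begin{enumerate}[(1)]
\item $C_{\varphi_L,Z}(M)$ lies in $\mathbf{D}^{[0,2]}_{\mathrm{perf}}(A)$.
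\item The natural map
$C_{\varphi_L,Z}(M)\otimes^{\mathbb L}_AB\to C_{\varphi_L,Z}(M\hot_AB)$ is a
quasi-isomorphism.
\end{enumerate}
If $A$ is Noetherian, the cohomology groups $H^i_{\varphi_L,Z}(M)$ are finitely
generated over $A$.
\end{thm}

\begin{proof}
Choose $a$ so large that Lemma \ref{lem:inner} applies to both $M$ and $M\hot_AB$, and
put $X=C_{a,a+3}(M)$. By Lemmas \ref{lem:outer} and \ref{lem:inner}, the maps
\begin{equation}\label{eq:zigzag}
C_{\varphi_L,Z}(M)\longleftarrow C_{a,\infty}(M)\longrightarrow X
\end{equation}
are quasi-isomorphisms, and so is the restriction $\rho\colon X\to C_{a+1,a+2}(M)$.
The components of $\rho$ are built from $M_{a,a+3}\to M_{a+1,a+2}$ and
$M_{a+1,a+3}\to M_{a+2,a+2}$. By Lemma \ref{lem:annuli} they are compact maps between
modules with property (Pr). Lemma \ref{lem:split} gives a homotopy inverse $\tau$ of
$\rho$, so the identity of $X$ is homotopic to the compact map $\tau\rho$. By Lemma
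\ref{lem:fredholm} there is a homotopy equivalence $P\to X$ of complexes of Banach
modules, with $P$ a complex of finite projective modules in degrees $[0,2]$. This
proves (1) and the last assertion.

The diagram \eqref{eq:zigzag} maps to the corresponding diagram of quasi-isomorphisms
for $M\hot_AB$, whose right-hand term is $X\hot_AB$. Since $P\otimes_AB$ represents
$X\otimes_A^{\mathbb L}B$, the map in (2) is identified with
\[
P\otimes_AB=P\hot_AB\longrightarrow X\hot_AB.
\]
This is a homotopy equivalence, because $-\hot_AB$ is an additive functor on Banach
$A$-modules.
\end{proof}

\begin{thebibliography}{KPX14}

\bibitem[Bel21]{Bel21}
R.~Bellovin, \emph{Cohomology of $(\varphi,\Gamma)$-modules over pseudorigid spaces},
arXiv:2102.04820.

\bibitem[BF17]{BF17}
L.~Berger and L.~Fourquaux, \emph{Iwasawa theory and $F$-analytic Lubin-Tate
$(\varphi,\Gamma)$-modules}, Doc. Math. \textbf{22} (2017), 999--1030.

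\bibitem[Buz07]{Buz07}
K.~Buzzard, \emph{Eigenvarieties}, $L$-functions and Galois representations, London
Math. Soc. Lecture Note Ser. 320, Cambridge University Press, 2007, 59--120.

\bibitem[CC98]{CC98}
F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes},
Invent. Math. \textbf{133} (1998), 581--611.

\bibitem[Col16]{Col16}
P.~Colmez, \emph{Repr\'esentations localement analytiques de $GL_2(\QQ_p)$ et
$(\varphi,\Gamma)$-modules}, Represent. Theory \textbf{20} (2016), 187--248.

\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere
partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Hou73]{Hou73}
C.~Houzel, \emph{Espaces analytiques relatifs et th\'eor\`eme de finitude}, Math. Ann.
\textbf{205} (1973), 13--54.

\bibitem[Kie67]{Kie67}
R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der
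nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem[KL16]{KL16}
K.~S. Kedlaya and R.~Liu, \emph{Finiteness of cohomology of local systems on rigid
analytic spaces}, arXiv:1611.06930.

\bibitem[KP18]{KP18}
K.~S. Kedlaya and J.~Pottharst, \emph{On categories of $(\varphi,\Gamma)$-modules},
Proc. Sympos. Pure Math. \textbf{97}, Part 2 (2018), 281--304.

\bibitem[KPX14]{KPX}
K.~S. Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of
$(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014), 1043--1115.

\bibitem[Mik25]{Mik25}
Y.~Mikami, \emph{Finiteness and duality of cohomology of $(\varphi,\Gamma)$-modules and
the 6-functor formalism of locally analytic representations}, arXiv:2504.01780.

\bibitem[ST01]{ST01}
P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6}
(2001), 447--481.

\bibitem[ST02]{ST02}
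P.~Schneider and J.~Teitelbaum, \emph{Locally analytic distributions and $p$-adic
representation theory, with applications to $GL_2$}, J. Amer. Math. Soc. \textbf{15}
(2002), 443--468.

\bibitem[Ste24]{Ste24}
R.~Steingart, \emph{Finiteness of analytic cohomology of Lubin-Tate
$(\varphi_L,\Gamma_L)$-modules}, J. Number Theory \textbf{263} (2024), 24--78;
arXiv:2209.12527.

\bibitem[SV23]{SV23}
P.~Schneider and O.~Venjakob, \emph{Reciprocity laws for $(\varphi_L,\Gamma_L)$-modules
over Lubin-Tate extensions}, Mem. Eur. Math. Soc. \textbf{24} (2026); numbering as in
arXiv:2301.11606.

\end{thebibliography}
\end{document}
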